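\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\pf}[1]{\noindent\underline{Proof of Lemma \ref{#1}.}\\}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\\}

\title{Stationary solutions to the Broadwell model and to general planar discrete velocity models with integrable indata.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
Stationary solutions are shown to exist for every planar discrete velocity Boltzmann model with non-zero velocities, in every bounded convex domain, and for all non-negative indata of finite mass. No entropy condition is imposed, and colliding velocities may be parallel. If the indata have finite entropy, the collision terms are integrable. For the Broadwell model in a square, uniqueness is shown to fail, even for smooth indata that are small in $L^r$, $r<\infty$.
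\footnotetext[1]{2020 Mathematics Subject Classification 82C40, 35Q20.}
\footnotetext[2]{Key words: Broadwell model, discrete velocities, stationary solutions, existence, non-uniqueness.}

\section{Introduction.}
In the unit square, the stationary Broadwell problem reads
\begin{align}
&\partial_xF_1=-\partial_xF_2=-\partial_yF_3=\partial_yF_4=F_3F_4-F_1F_2,\nonumber\\
&F_1(0,\cdot)=f_{b1},\quad F_2(1,\cdot)=f_{b2},\quad F_3(\cdot,0)=f_{b3},\quad F_4(\cdot,1)=f_{b4}.\label{broadwell}
\end{align}
It is a special case of the following problem. Let $\Omega\subset\R^2$ be bounded, open and convex, with characteristic function $\chi$. Given distinct velocities $v_1,\dots,v_p\in\R^2\setminus\{0\}$, find $F\geq0$ with prescribed ingoing values $f_b$ such that
\begin{align}
&v_i\cdot\nabla F_i=Q_i(F):=Q_i^+(F)-F_i\nu_i(F)\quad\text{in }\Omega,\quad 1\leq i\leq p,\label{dvm}\\
&Q_i^+(F)=\sum_{j,l,m}\Gamma_{ij}^{lm}F_lF_m,\qquad \nu_i(F)=\sum_{j,l,m}\Gamma_{ij}^{lm}F_j.\nonumber
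\end{align}
As usual $\Gamma_{ij}^{lm}=\Gamma_{ji}^{lm}=\Gamma_{lm}^{ij}\geq0$, and $\Gamma_{ij}^{lm}>0$ only if
\begin{align}\label{conservation}
v_i+v_j=v_l+v_m,\qquad |v_i|^2+|v_j|^2=|v_l|^2+|v_m|^2.
\end{align}
The terms with $\{i,j\}=\{l,m\}$ cancel in $Q_i$, and their coefficients are taken to be zero.

Fix unit vectors $n_i\perp v_i$, equal for parallel velocities. The chords of $\Omega$ parallel to $v_i$ are labelled by $\eta=z\cdot n_i$, which ranges over an interval $I_i$. The ingoing value $f_{bi}$ is regarded as a function on $I_i$, extended by zero to $\R$. The mass inflow is then $\sum_i|v_i|\int f_{bi}\,d\eta$.

A non-negative $F\in(L^1(\Omega))^p$ is a \emph{mild solution} if $Q_i^+(F)$ and $F_i\nu_i(F)$ are integrable on almost every chord parallel to $v_i$, and
\begin{align}\label{mild}
F_i(z)=f_{bi}(z\cdot n_i)+\int_{-\infty}^0\big(\chi Q_i(F)\big)(z+sv_i)\,ds,\quad\text{a.a. }z\in\Omega.
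\end{align}
It is a \emph{renormalized solution} if $Q_i^+(F)/(1+F_i)\in L^1(\Omega)$ and
\begin{align}\label{renormalized}
v_i\cdot\nabla\ln(1+F_i)=\frac{Q_i(F)}{1+F_i}
\end{align}
in the sense of distributions, with ingoing trace $\ln(1+f_{bi})$. Two theorems are proven.

\begin{theorem}\label{existence}
\hspace*{1in}\\
For every non-negative $f_b$ with finite mass, problem \eqref{dvm}, and in particular the Broadwell problem \eqref{broadwell}, has a solution $F\in(L^1(\Omega))^p$ which is both mild and renormalized. Its mass outflow equals the mass inflow.

If moreover $f_{bi}\ln^+f_{bi}\in L^1$ for all $i$, then $F$ has finite entropy dissipation, and $Q_i^+(F)$ and $F_i\nu_i(F)$ belong to $L^1(\Omega)$. Thus \eqref{dvm} holds in the sense of distributions, without renormalization.
\end{theorem}

\begin{theorem}\label{nonuniqueness}
\hspace*{1in}\\
Let $1\leq r<\infty$. There are non-negative $f_b\in(C^\infty([0,1]))^4$ of arbitrarily small $L^r$ norm, for which \eqref{broadwell} has two distinct non-negative continuous solutions.
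\end{theorem}

The zero velocity cannot be allowed in Theorem \ref{existence}. Take the velocities $(0,0)$, $(1,1)$, $(1,0)$, $(0,1)$, the first pair colliding into the second. The equation for the particles at rest forces $F_1F_2=F_3F_4$, so the other components stream freely. The indata $f_{b2}=0$, $f_{b3}=f_{b4}=1$ then admit no solution.

\medskip
For background on discrete velocity models see \cite{PI}, and for exact solutions to \eqref{broadwell} see \cite{B}. Cercignani, Illner and Shinbrot \cite{CIS} solved \eqref{broadwell} for continuous indata. The closest earlier results are due to Arkeryd and Nouri. In \cite{AN1} they obtained renormalized solutions to \eqref{broadwell} for indata with finite mass and finite entropy. In \cite{AN2} they treated normal models (those conserving only mass, momentum and energy) with pairwise non-parallel velocities in a half-plane. In \cite{AN3} they extended this to normal models without parallel colliding velocities. The last two papers also assume finite entropy, require a smooth strictly convex domain, and exclude the Broadwell model. Theorem \ref{existence} covers all these models, and removes the conditions on the entropy, on the directions of the velocities and on the regularity of the boundary.

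Non-uniqueness for the Broadwell model was found in \cite{BGP} for a singular problem, in a half-infinite channel with an infinitely small hole. Theorem \ref{nonuniqueness} concerns the regular problem of \cite{CIS}.

\medskip
Section \ref{compactness} contains a compactness criterion. It rests on the observation that a collision passes the oscillations of each incoming particle to at most one outgoing particle, with a change of wavelength. Section \ref{approximations} constructs approximations, and Section \ref{limit} passes to the limit. There, concentrations are excluded by weighted balances of mass and momentum, instead of entropy. Theorem \ref{nonuniqueness} is proven in Section \ref{two}. The arguments are two-dimensional, and nothing is claimed in higher dimensions.

The two levels of approximation, the splitting into good and bad characteristics, and the use of the Kolmogorov-Riesz theorem follow \cite{AN1,AN3}. Logarithmic averages of translations, combined with a damping weight, are an idea from Bresch and Jabin \cite{BJ}. Inequality \eqref{slide} is an elementary form of compensated compactness \cite{T}. The first bound of Lemma \ref{apriori} is the estimate of Bony \cite{Bo}, in the form given by Serre \cite{S}. The subsequence in Lemma \ref{concentration} is chosen as in the biting lemma \cite{BC}.

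\section{A compactness criterion.}\label{compactness}
Write $i\parallel j$ when $v_i$ and $v_j$ are parallel, $a\wedge b=\min(a,b)$, and $\tau_yw=w(\cdot+y)$. The norms of $L^1(\R^2)$ and $L^1(\R)$ are $\|\cdot\|_1$ and $|\cdot|_1$, summed over components. A function of $\eta$ carrying the index $i$ is also viewed as a function of $z$, through $\eta=z\cdot n_i$. Constants $C$ depend only on the model and on $\Omega$. Constants $C_K$ may also depend on $K$, and constants $c_b$ on $f_b$.

A \emph{collision} is a quadruple $c=(l,m,i,j)$ with $\gamma_c:=\frac12\Gamma_{ij}^{lm}>0$. Its inputs are $l,m$ and its outputs are $i,j$. With this notation,
\begin{align}\label{collisions}
Q_q^+(F)=\sum_c\gamma_c(\delta_{qi}+\delta_{qj})F_lF_m,\qquad \nu_q(F)=\sum_c\gamma_c(\delta_{ql}F_m+\delta_{qm}F_l).
\end{align}
The collision is \emph{head-on} if $v_l+v_m=0$.

\begin{lemma}\label{geometry}
No three velocities of a collision are parallel. Moreover:

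(i) If $l\nparallel m$, the outputs can be named so that $i\nparallel m$ and $j\nparallel l$.

(ii) If $l\parallel m$, then $|v_l|^4+|v_m|^4-|v_i|^4-|v_j|^4$ is zero for a head-on collision, and positive otherwise.
\end{lemma}
\pf{geometry}
By \eqref{conservation}, the inputs are $V\pm W$ and the outputs $V\pm W'$, with $|W|=|W'|$ and $W'\neq\pm W$. So $W$ and $W'$ are linearly independent, and the four velocities are not all parallel. If three were parallel, the fourth would be so by \eqref{conservation}.

In (i), if $i\parallel m$ or $j\parallel l$, then $j\nparallel m$ and $i\nparallel l$, and it suffices to exchange $i$ and $j$. In (ii), $V$ is a multiple of $W$ and the quantity equals $8(V\cdot W)^2-8(V\cdot W')^2$. \cqfd

Regularity in the direction $v_q$ is measured by
\begin{align*}
[w]_q=\|w\|_\infty+\sup_{0\neq y\parallel v_q}\frac{\|\tau_yw-w\|_1}{|y|}.
\end{align*}
Notice that $[ww']_q\leq[w]_q[w']_q$, $[w]_q\leq\|w\|_\infty+C\|v_q\cdot\nabla w\|_1$ and $[\chi]_q\leq C$. Let $i\nparallel m$, and split $y\in\R^2$ as $y'+y''$ with $y'\in\R v_i$, $y''\in\R v_m$. For $a\in L^\infty$ and $b\in L^1$,
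\begin{align}\label{slide0}
\int a\,(\tau_yb-b)=\int(\tau_{-y'}a-a)\,\tau_{y''}b+\int a\,(\tau_{y''}b-b),
\end{align}
and therefore
\begin{align}\label{slide}
\Big|\int a\,(\tau_yb-b)\Big|\leq C|y|\,[a]_i[b]_m.
\end{align}

For $0<\alpha\leq1$, let $\mu_\alpha\geq0$ be a smooth even mollifier supported in $\{|y|\leq\alpha\}$, and let $\mu_0$ be the Dirac mass. Consider non-negative solutions in $\R^2$ to
\begin{align}\label{system}
v_q\cdot\nabla U_q=\mu_\alpha*Q_q^+(u)-u_q\nu_q(\tilde u)+S_q,\qquad u_q=\chi\,(U_q\wedge K),\quad\tilde u=\mu_\alpha*u.
\end{align}
Here $K\geq1$, $S$ vanishes outside $\Omega$, and $\|S\|_1\leq1$. The equation is understood along almost every line parallel to $v_q$. Far upstream, $U_q$ equals given indata $f_q\in L^1(\R)$. Set
\begin{align*}
\Delta_q^tw=\tau_{tn_q}w-w,\qquad
\langle\Phi\rangle_\delta=\frac1{2\ln(1/\delta)}\int_{\delta^2<|t|<\delta}\Phi(t)\,\frac{dt}{|t|},\quad 0<\delta<\tfrac12.
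\end{align*}
The bracket is an average with respect to a probability measure.

\begin{lemma}\label{translation}
Let $U$ solve \eqref{system}, and let $V_q=\chi U_q/(1+U_q)$. For all $L\geq1$,
\begin{align*}
\sum_q\big\langle\|\Delta_q^tV_q\|_1\big\rangle_\delta\leq{}&\frac{C(1+\|u\|_1)}L+Ce^L\Big(\|S\|_1+\sup_{|t|<\delta}|f(\cdot+t)-f|_1\Big)\\
&+C_Ke^L\Big(\alpha+\frac1{\ln(1/\delta)}\Big).
\end{align*}
\end{lemma}
\pf{translation}
Fix $0<|t|<1$. Denote by $\mathcal E$ any quantity bounded in modulus by $C_K(\sqrt{|t|}+\alpha)$. Let $B$ be a ball containing all points within distance $2$ of $\Omega$. The right-hand side $R_q$ of \eqref{system} satisfies $\|R_q\|_1\leq C_K$. Hence $[u_q]_q$, $[\tilde u_q]_q$ and $[V_q]_q$ are bounded by $C_K$.

\step{Step I. A weighted inequality.}
Let $g_q=\Delta_q^tU_q$, $\beta(r)=\sqrt{r^2+|t|}-\sqrt{|t|}$, and
\begin{align*}
&\lambda_q=\one_B+\nu_q(\tilde u)+\tau_{tn_q}\nu_q(\tilde u),\qquad\phi_q(z)=\exp\Big(-\int_0^\infty\lambda_q(z+sv_q)\,ds\Big),\\
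&a_q=(1-\phi_q)\,\beta'(g_q).
\end{align*}
Then $v_q\cdot\nabla\phi_q=\lambda_q\phi_q$, and $\phi_q=1$ far downstream. Also $|a_q|\leq1$ and $[a_q]_q\leq C_K|t|^{-1/2}$, because $|\beta''|\leq|t|^{-1/2}$. Integration of $v_q\cdot\nabla\big((1-\phi_q)\beta(g_q)\big)$ over $\R^2$ gives
\begin{align}\label{weighted}
\int\lambda_q\phi_q\beta(g_q)\leq C|f_q(\cdot+t)-f_q|_1+\int a_q\,\Delta_q^tR_q.
\end{align}

Up to an error of modulus at most $K|\Delta_q^t\chi|$, the difference $\Delta_q^tu_q$ equals $r=\chi\Delta_q^t(U_q\wedge K)$. This number lies between $0$ and $g_q$. So both $\beta'(g_q)r$ and $\beta(g_q)$ are at least $\beta(r)\geq|r|-\sqrt{|t|}$. Consequently, for any function $b$ with $0\leq b\leq K\one_B$,
\begin{align}\label{loss}
-\int a_q\,b\,\Delta_q^tu_q\leq-\int b\,|\Delta_q^tu_q|+\int b\,\phi_q\beta(g_q)+\mathcal E.
\end{align}

The source $S$ contributes at most $2\|S\|_1$ to $\sum_q\int a_q\Delta_q^tR_q$. By \eqref{collisions}, a collision $c$ contributes $\gamma_cJ_c$, where, with $W=\mu_\alpha*(u_lu_m)$,
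\begin{align*}
J_c=\int a_i\Delta_i^tW+\int a_j\Delta_j^tW-\int a_l\Delta_l^t(u_l\tilde u_m)-\int a_m\Delta_m^t(u_m\tilde u_l).
\end{align*}

\step{Step II. Collisions with parallel inputs.}
Let $l\parallel m$. Then $[W]_l\leq C_K$, and neither output is parallel to $v_l$. By \eqref{slide}, the two gain terms of $J_c$ are of type $\mathcal E$. With $\tau=\tau_{tn_l}$ and $\Delta=\Delta_l^t=\Delta_m^t$, write
\begin{align*}
\Delta(u_l\tilde u_m)=\tilde u_m\Delta u_l+(\tau u_l)\Delta\tilde u_m,\qquad
\Delta(u_m\tilde u_l)=(\tau\tilde u_l)\Delta u_m+u_m\Delta\tilde u_l.
\end{align*}
Apply \eqref{loss} to the first term of each sum. For the second terms, the evenness of $\mu_\alpha$ gives
\begin{align*}
\int(\tau u_l)|\Delta\tilde u_m|\leq\int(\tau\tilde u_l)|\Delta u_m|,\qquad\int u_m|\Delta\tilde u_l|\leq\int\tilde u_m|\Delta u_l|.
\end{align*}
These bounds cancel the negative terms coming from \eqref{loss}. Hence
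\begin{align}\label{Jparallel}
J_c\leq\int\tilde u_m\phi_l\beta(g_l)+\int(\tau\tilde u_l)\phi_m\beta(g_m)+\mathcal E.
\end{align}

\step{Step III. Collisions with non-parallel inputs.}
Let $l\nparallel m$, and name the outputs as in Lemma \ref{geometry}(i). For $s\in\R$ set
\begin{align*}
N_{lm}(s)=\int u_m|\Delta_l^su_l|\leq C_K.
\end{align*}
Split $tn_i=y'+y''$ with $y'\in\R v_i$ and $y''\in\R v_m$. Here $y''\neq0$, so $y''\in\kappa tn_l+\R v_l$ for a constant $\kappa\neq0$ depending only on $c$. By \eqref{slide0} and the bounds on $[a_i]_i$, $[u_m]_m$ and $[u_l]_l$,
\begin{align*}
\int a_i\Delta_i^tW&\leq\|\tau_{y''}(u_lu_m)-u_lu_m\|_1+\mathcal E\\
&\leq\int u_m|\tau_{y''}u_l-u_l|+\mathcal E\leq N_{lm}(\kappa t)+\mathcal E.
\end{align*}
For the loss term of $l$, split $\Delta_l^t(u_l\tilde u_m)$ as in Step II. By \eqref{slide},
\begin{align*}
\int a_l\,(\tau_{tn_l}u_l)\,\Delta_l^t\tilde u_m=\mathcal E,\qquad\int(\tilde u_m-u_m)\,|\Delta_l^tu_l|=\mathcal E.
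\end{align*}
Together with \eqref{loss}, this yields
\begin{align*}
-\int a_l\Delta_l^t(u_l\tilde u_m)\leq-N_{lm}(t)+\int\tilde u_m\phi_l\beta(g_l)+\mathcal E.
\end{align*}
The gain term of $j$ and the loss term of $m$ are paired in the same way, with a constant $\kappa'\neq0$. Thus
\begin{align}\label{Jtransversal}
&J_c\leq M_c(t)+\int\tilde u_m\phi_l\beta(g_l)+\int\tilde u_l\phi_m\beta(g_m)+\mathcal E,\\
&M_c(t)=N_{lm}(\kappa t)-N_{lm}(t)+N_{ml}(\kappa't)-N_{ml}(t).\nonumber
\end{align}

\step{Step IV. Averaging.}
Add the inequalities \eqref{weighted}. By the choice of $\lambda_q$, the integrals in \eqref{Jparallel} and \eqref{Jtransversal} are absorbed on the left. There remains
\begin{align*}
\sum_q\int_B\phi_q|g_q|\leq C|f(\cdot+t)-f|_1+2\|S\|_1+\sum_{c:\,l\nparallel m}\gamma_cM_c(t)+\mathcal E.
\end{align*}
The measure $dt/|t|$ is invariant under $t\mapsto\kappa t$. This map changes the set $\{\delta^2<|t|<\delta\}$ by a set of measure at most $4|\ln|\kappa||$. Hence $|\langle M_c\rangle_\delta|\leq C_K/\ln(1/\delta)$.

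Finally, by Chebyshev's inequality, $\phi_q\geq e^{-L}$ on $B$ outside a set of area at most $C\|\lambda_q\|_1/L$. Since $\|\lambda_q\|_1\leq C(1+\|u\|_1)$ and $|\Delta_q^tV_q|\leq\one_B(|g_q|\wedge1)+|\Delta_q^t\chi|$,
\begin{align*}
\|\Delta_q^tV_q\|_1\leq e^L\int_B\phi_q|g_q|+\frac{C(1+\|u\|_1)}L+C|t|.
\end{align*}
The lemma follows by averaging in $t$. \cqfd

\begin{lemma}\label{criterion}
Let $(F^n)$ be non-negative and bounded in $(L^1(\Omega))^p$, let $f\in(L^1(\R))^p$, and let $\alpha_n\to0$. Assume that for each $\epsilon\in\,]0,1[$ there is $K$ with the following property. For all large $n$, \eqref{system} with parameters $K,\alpha_n$, some source $S^n$ and some indata $f^n$, has a solution $U^n$ such that
\begin{align*}
\|U^n-F^n\|_{L^1(\Omega)}+\|S^n\|_1+|f^n-f|_1\leq\epsilon.
\end{align*}
Then a subsequence of $(F^n)$ converges a.e. to a function in $(L^1(\Omega))^p$.
\end{lemma}
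\pf{criterion}
Given $\sigma\in\,]0,1[$, take $L=1/\sigma$, $\epsilon=\sigma e^{-L}$, and the corresponding $K$. Then fix $\delta$ so small that $\sup_{|t|<\delta}|f(\cdot+t)-f|_1$ and $C_K/\ln(1/\delta)$ are at most $\epsilon$. By Lemma \ref{translation}, for all large $n$,
\begin{align*}
\Big\|\frac{\chi F_q^n}{1+F_q^n}-\langle\tau_{tn_q}V_q^n\rangle_\delta\Big\|_1\leq C'\sigma,
\end{align*}
with $C'$ independent of $\sigma$ and $n$.

The functions $\langle\tau_{tn_q}V_q^n\rangle_\delta$ are bounded by one and supported in $B$. They are $L^1$-equicontinuous in the direction $v_q$, since $[V_q^n]_q\leq C_K$. They are so in the direction $n_q$ as well, being convolutions in that direction with a fixed integrable kernel. By the Kolmogorov-Riesz theorem they form a totally bounded set in $L^1$.

As $\sigma$ is arbitrary, $(F_q^n/(1+F_q^n))$ is totally bounded in $L^1(\Omega)$. A subsequence of $(F^n)$ therefore converges a.e. in $[0,\infty]^p$, and the limit is integrable by Fatou's lemma. \cqfd

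\section{Approximations.}\label{approximations}
For $k\in\N^*$ let $f_{bq}^k=f_{bq}\wedge k+\frac1k\one_{I_q}$.

\begin{lemma}\label{truncated}
There is a bounded solution $F^k\geq0$ to
\begin{align}\label{Fk}
v_q\cdot\nabla F_q^k=Q_q(u^k)\quad\text{in }\R^2,\qquad u_q^k=\chi\,(F_q^k\wedge k),
\end{align}
with indata $f_b^k$. Its components have a positive lower bound in $\Omega$.
\end{lemma}
\noindent\underline{Proof of Lemma \ref{truncated}.}
\step{Step I. The mollified problem.}
Fix $\alpha\in\,]0,1]$. Given $u$ in the closed convex set $\{u\in(L^1(\R^2))^p:0\leq u_q\leq k\chi\}$, solve
\begin{align*}
v_q\cdot\nabla U_q=\mu_\alpha*Q_q^+(u)-\chi\,(U_q\wedge k)\,\nu_q(\mu_\alpha*u)
\end{align*}
with indata $f_{bq}^k$. On each line this is a scalar differential equation, Lipschitz in $U_q$. Zero is a subsolution, so $0\leq U_q\leq Ck^2$.

By Gronwall's lemma, $U_q$ depends continuously, in the uniform norm, on the coefficients $\mu_\alpha*Q_q^+(u)$ and $\nu_q(\mu_\alpha*u)$. These depend continuously on $u\in L^1$, and stay in a compact set by Ascoli's theorem. Schauder's theorem gives a fixed point of $u\mapsto\chi(U\wedge k)$. This is a solution $U^\alpha$ to \eqref{system} with $K=k$ and $S=0$.

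\step{Step II. The limit $\alpha\to0$.}
Lemma \ref{criterion} applies with $F^n=U^n=U^{1/n}$. Along a subsequence, $\chi(U^{1/n}\wedge k)$ converges a.e. and boundedly. So the right-hand sides of \eqref{system} converge in $L^1$, and integration along the lines gives a solution $F^k$ to \eqref{Fk}. The lower bound follows from $v_q\cdot\nabla F_q^k\geq-CkF_q^k$. \cqfd

\section{Passage to the limit $k\to+\infty$.}\label{limit}
The proof of Theorem \ref{existence} takes five lemmas. Lemma \ref{apriori} bounds the maxima of $F^k$ along chords, and Lemma \ref{concentration} shows that chords with a large maximum can be disregarded. Lemma \ref{strong} deduces strong convergence, Lemma \ref{solution} identifies the limit, and Lemma \ref{entropy} treats indata with finite entropy.

Let $r_c=\gamma_cu_l^ku_m^k$. Let $o_q(\eta)$ be the outgoing value of $F_q^k$ on the chord $\eta$, and $A_q(\eta)$ the maximum of $\sum_{j\parallel q}F_j^k$ on that chord. Both are zero outside $I_q$, and the index $k$ is omitted. Thus $F_q^k\leq A_q$, and $A_q=A_j$ when $q\parallel j$.

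Let $\psi_q$ be bounded, and uniformly Lipschitz along the chords parallel to $v_q$, with end values $\psi_q^{in}$ and $\psi_q^{out}$. Then \eqref{Fk} and \eqref{collisions} give
\begin{align}\label{green}
\sum_q\int_\Omega F_q^k\,v_q\cdot\nabla\psi_q&+\sum_c\int_\Omega r_c\,(\psi_i+\psi_j-\psi_l-\psi_m)\nonumber\\
&=\sum_q|v_q|\int(\psi_q^{out}o_q-\psi_q^{in}f_{bq}^k)\,d\eta.
\end{align}
The choice $\psi_q=1$ shows that outflow equals inflow. In particular $|o|_1\leq c_b$.

\begin{lemma}\label{apriori}
Uniformly in $k$,
\begin{align*}
\int_\Omega F_l^kF_m^k\leq c_b\quad\text{for }l\nparallel m,\qquad|A_q|_1\leq c_b.
\end{align*}
\end{lemma}
\pf{apriori}
Choose orthonormal coordinates $(x,y)$ in which no velocity has first component zero. Let $H_q$ be a mollification of $\chi F_q^k$, and let $T=\sum_qH_q\,v_q\otimes v_q$, $g=\operatorname{div}T$. Since $\sum_qv_qQ_q=0$, only the inflow and the outflow contribute to $g$. So $\|g\|_1\leq c_b$, and for every $x$,
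\begin{align*}
\int T_{11}\,dy\leq\|g_1\|_1\leq c_b,\qquad\int|T_{12}|\,dy\leq C\int T_{11}\,dy\leq c_b.
\end{align*}
The primitives $P=\int_{-\infty}^yT_{11}$ and $G=\int_{-\infty}^yg_1$ satisfy $\partial_xP=G-T_{12}$. Multiply $g_2=\partial_xT_{12}+\partial_yT_{22}$ by $P$ and integrate by parts, to get
\begin{align*}
\sum_{l<m}\det(v_l,v_m)^2\int H_lH_m=\int\det T=-\int Pg_2-\int T_{12}G\leq c_b.
\end{align*}
The first bound follows on removing the mollification.

Now take $\psi_q=|v_q|^4$ in \eqref{green}. The collisions with non-parallel inputs have just been bounded. By Lemma \ref{geometry}(ii), it follows that $\int r_c\leq c_b$ for every collision which is not head-on.

Let $\omega=v_q/|v_q|$ and $\Pi=\sum_{j\parallel q}|v_j|^2F_j^k$. Then $\omega\cdot\nabla\Pi=\sum_{j\parallel q}(v_j\cdot\omega)Q_j(u^k)$. Head-on collisions cancel in this sum, so $\|\omega\cdot\nabla\Pi\|_1\leq c_b$. At an end of a chord, $\Pi\leq C\sum_{j\parallel q}(f_{bj}^k+o_j)$. This gives the second bound. \cqfd

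For an integer $K$, let $\theta_q=\one_{A_q>K}$. For a collision $c$, let $E_c\subset\Omega$ be the set where $\theta_l,\theta_m,\theta_i,\theta_j$ are not all equal. A quantity $Z\geq0$ depending on $k$ and $K$ is called \emph{negligible} if $\lim_{K\to\infty}\limsup_{k\to\infty}Z=0$. For instance $|\theta_qf_{bq}^k|_1$ is negligible, since $|\theta_q|_1\leq c_b/K$ and $f_{bq}^k\leq f_{bq}+1$.

\begin{lemma}\label{concentration}
Along a subsequence in $k$, the following quantities are negligible:
\begin{align*}
\int_{E_c}r_c,\qquad|\theta_qo_q|_1,\qquad\int_\Omega\theta_qF_q^k.
\end{align*}
\end{lemma}
\pf{concentration}
Choose the subsequence so that $M(L)=\lim_k\sum_q|A_q\one_{A_q\leq L}|_1$ exists for all $L\in\N$. The sequence $M(L)$ is non-decreasing and bounded, so $\epsilon_L:=\sup M-M(L)$ tends to zero. For $L<K$, the functions $\rho_q=A_q\one_{L<A_q\leq K}$ satisfy
\begin{align}\label{biting}
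\lim_{k\to\infty}|\rho|_1\leq\epsilon_L.
\end{align}
Split $E_c$ into $E_c^+$, $E_c^-$ and $E_c^0$, according to whether $\theta_i+\theta_j-\theta_l-\theta_m$ is positive, negative or zero.

\step{Step I. The sets $E_c^+$.}
At a point of $E_c^+$, the inputs and the outputs can be named so that
\begin{align*}
\theta_m=0,\qquad\theta_i=1,\qquad l\nparallel i.
\end{align*}
Indeed, if $\theta_l=\theta_m=0$, any output with $\theta_i=1$ will do, because parallel velocities have the same $\theta$. If $\theta_l=1$ and $\theta_m=0$, then $\theta_i=\theta_j=1$, and one output is not parallel to $v_l$ by Lemma \ref{geometry}.

At such a point, $r_c\leq C\theta_iA_l(L+\rho_m)$. The integral of a product of functions of $z\cdot n_q$ and $z\cdot n_{q'}$, $q\nparallel q'$, is at most $C$ times the product of their $L^1(\R)$ norms. Therefore $\int_\Omega\theta_iA_l\leq c_b/K$, and
\begin{align*}
&\int_\Omega\theta_iA_l\rho_m\leq C|A_l|_1|\rho_m|_1\leq c_b|\rho|_1&&\text{if }l\nparallel m,\\
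&\int_\Omega\theta_iA_l\rho_m\leq CK|\theta_i|_1|\rho_m|_1\leq c_b|\rho|_1&&\text{if }l\parallel m.
\end{align*}
The second line uses $A_l\rho_m=A_m\rho_m\leq K\rho_m$. Hence $\limsup_k\int_{E_c^+}r_c\leq c_b(L/K+\epsilon_L)$. Letting $K\to\infty$ and then $L\to\infty$ shows that $\int_{E_c^+}r_c$ is negligible.

\step{Step II. The sets $E_c^-$ and the outflow.}
The choice $\psi_q=\theta_q$ in \eqref{green} gives
\begin{align*}
\sum_q|v_q|\,|\theta_qo_q|_1+\sum_c\int_{E_c^-}r_c\leq\sum_q|v_q|\,|\theta_qf_{bq}^k|_1+2\sum_c\int_{E_c^+}r_c.
\end{align*}
The right-hand side is negligible.

\step{Step III. The sets $E_c^0$ and the mass.}
Fix a unit vector $\omega$ with $\sigma:=\min_q|v_q\cdot\omega|/(2|v_q|)>0$, and let $x=z\cdot\omega$. For positive constants $\lambda$ and $\Lambda$ to be chosen, set
\begin{align*}
b(z)=e^{\lambda x}\Big(\omega+\Lambda\sum_mn_m\int_{-\infty}^{z\cdot n_m}\rho_m(\eta)\,d\eta\Big),\qquad\psi_q=\theta_q\,v_q\cdot b.
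\end{align*}
Suppose that $\Lambda|\rho|_1\leq\sigma$. Then $|b|\leq2e^{\lambda x}$, and
\begin{align*}
v_q\cdot\nabla\psi_q&=\theta_q\Big(\lambda(v_q\cdot\omega)(v_q\cdot b)+\Lambda e^{\lambda x}\sum_m(v_q\cdot n_m)^2\rho_m\Big)\\
&\geq c_0\,\theta_qe^{\lambda x}\Big(\lambda+\Lambda\sum_{m\nparallel q}\rho_m\Big),
\end{align*}
with $c_0>0$ depending only on the velocities and on $\omega$. Let
\begin{align*}
Z_1=\sum_q\int_\Omega e^{\lambda x}\theta_qF_q^k,\qquad Z_2=\sum_q\sum_{m\nparallel q}\int_\Omega e^{\lambda x}\theta_qF_q^k\rho_m.
\end{align*}
On $E_c^0$ exactly one input, say $l$, has $\theta_l=1$. There $l\nparallel m$ and $r_c\leq C\theta_lF_l^k(L+\rho_m)$, so that
\begin{align}\label{neutral}
\int_{E_c^0}e^{\lambda x}r_c\leq C(LZ_1+Z_2).
\end{align}
By conservation of momentum, $\psi_i+\psi_j-\psi_l-\psi_m$ vanishes outside $E_c$. On $E_c$ its modulus is at most $Ce^{\lambda x}$. So \eqref{green} and \eqref{neutral} give
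\begin{align*}
c_0(\lambda Z_1+\Lambda Z_2)\leq C_1(LZ_1+Z_2)+C_\lambda\Big(\sum_q|\theta_q(o_q+f_{bq}^k)|_1+\sum_c\int_{E_c^+\cup E_c^-}r_c\Big),
\end{align*}
where $C_1$ does not depend on $\lambda,\Lambda,L,K,k$.

Choose $\Lambda=(C_1+1)/c_0$, then $L$ with $\Lambda\epsilon_L<\sigma$, and then $\lambda=(C_1L+1)/c_0$. These choices are independent of $K$ and $k$. By \eqref{biting}, for each $K>L$ the condition $\Lambda|\rho|_1\leq\sigma$ holds for large $k$. Hence $Z_1+Z_2$ is negligible by Steps I and II. In view of \eqref{neutral}, the lemma is proven. \cqfd

\begin{lemma}\label{strong}
A subsequence of $(F^k)$ converges a.e. and in $(L^1(\Omega))^p$.
\end{lemma}
\pf{strong}
For $k\geq K$ let $U_q=(1-\theta_q)F_q^k$, so that $U_q\leq K$. As $\theta_q$ is constant along the lines parallel to $v_q$,
\begin{align*}
v_q\cdot\nabla U_q=(1-\theta_q)Q_q(u^k)=Q_q(\chi U)+S_q,\qquad|S_q|\leq\sum_c\one_{E_c}r_c.
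\end{align*}
The bound on $S_q$ holds because $1-\theta_q=(1-\theta_l)(1-\theta_m)$ outside $E_c$, for $q\in\{l,m,i,j\}$. Thus $U$ solves \eqref{system} with $\alpha=0$ and indata $f_q=(1-\theta_q)f_{bq}^k$. By Lemma \ref{concentration}, $\|U-F^k\|_{L^1(\Omega)}+\|S\|_1+|f-f_b|_1$ is negligible. Since $(F^k)$ is bounded in $L^1$ by Lemma \ref{apriori}, Lemma \ref{criterion} gives convergence a.e. of a subsequence.

Moreover, $\theta_q=1$ wherever $F_q^k>K$. So $(F^k)$ is uniformly integrable by Lemma \ref{concentration}, and Vitali's theorem applies. \cqfd

\begin{lemma}\label{solution}
The limit $F$ is a renormalized and mild solution to \eqref{dvm}, and its mass outflow equals the inflow.
\end{lemma}
\pf{solution}
By \eqref{Fk},
\begin{align}\label{logk}
\ln(1+F_q^k)(z)=\ln(1+f_{bq}^k)(z\cdot n_q)+\int_{-\infty}^0\frac{Q_q^+(u^k)-u_q^k\nu_q(u^k)}{1+F_q^k}(z+sv_q)\,ds.
\end{align}
The loss part of the integrand is at most $\chi\nu_q(F^k)$, hence uniformly integrable. For the gain part, \eqref{logk} implies
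\begin{align*}
\int_\Omega\theta_q\frac{Q_q^+(u^k)}{1+F_q^k}\leq|v_q|\,|\theta_qo_q|_1+\int_\Omega\theta_q\nu_q(F^k).
\end{align*}
This is negligible, by Lemma \ref{concentration} and the uniform integrability of $(F^k)$. Where $\theta_q=0$,
\begin{align*}
Q_q^+(u^k)\leq CK^2+\sum_c\one_{E_c}r_c,
\end{align*}
and the last sum has a negligible integral. So the gain part is uniformly integrable too.

Both parts converge a.e., hence in $L^1(\Omega)$. The limit of \eqref{logk} is the integrated form of \eqref{renormalized}. It shows that, on almost every chord, $\ln(1+F_q)$ is absolutely continuous up to the ends. On such a chord $F_q$ is bounded, the gain and loss terms are integrable, and the chain rule gives \eqref{mild}.

By \eqref{logk}, the functions $\ln(1+o_q)$ converge in $L^1(\R)$ to the outgoing value of $\ln(1+F_q)$. The $o_q$ are uniformly integrable, since $o_q\leq K$ where $\theta_q=0$ and $|\theta_qo_q|_1$ is negligible. So the equality of outflow and inflow passes to the limit. \cqfd

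Let $d(a,b)=(a-b)\ln(a/b)$, extended lower semicontinuously to $[0,\infty[^2$.

\begin{lemma}\label{entropy}
If $f_{bq}\ln^+f_{bq}\in L^1$ for all $q$, then $d(F_lF_m,F_iF_j)$ and $F_lF_m$ belong to $L^1(\Omega)$ for every collision.
\end{lemma}
\pf{entropy}
The function $\Phi_k(r)=\int_0^r\ln(s\wedge k)\,ds$ satisfies $-1\leq\Phi_k(r)\leq r\ln^+r$. Multiplying \eqref{Fk} by $\ln u_q^k$, summing, and integrating over $\Omega$ gives
\begin{align*}
\frac12\sum_c\gamma_c\int_\Omega d(u_l^ku_m^k,u_i^ku_j^k)=\sum_q|v_q|\int_{I_q}\big(\Phi_k(f_{bq}^k)-\Phi_k(o_q)\big)\,d\eta\leq c_b.
\end{align*}
Fatou's lemma gives the first claim. With Lemma \ref{apriori}, it also shows that $F_qF_{q'}\in L^1$ whenever $q\nparallel q'$.

It remains to consider $l\parallel m$. Then $l\nparallel i$ and $m\nparallel j$. Apply the inequality $a\leq2\sqrt{ab}+\frac2{\ln2}d(a,b)$, which is checked separately for $a\leq2b$ and $a>2b$. It yields
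\begin{align*}
F_lF_m\leq F_lF_i+F_mF_j+\frac2{\ln2}\,d(F_lF_m,F_iF_j),
\end{align*}
and the right-hand side is integrable. \cqfd

\noindent Theorem \ref{existence} follows from Lemmas \ref{solution} and \ref{entropy}.

\section{Two solutions with the same indata.}\label{two}
The example uses two thin, strong, opposite horizontal beams of almost equal intensity. They annihilate in a narrow layer, whose position is very sensitive to the gain term near the right end. Three weak beams relay particles from the layer to that end, but only when the layer is on the left. Both a left and a right position of the layer then turn out to be self-consistent.

As in \cite{CIS}, the starting point is the problem on one chord with a given gain term,
\begin{align}\label{line}
X'=-Y'=G-XY\quad\text{on }[0,1],\qquad X(0)=X_b\geq0,\quad Y(1)=Y_b\geq0.
\end{align}

\begin{lemma}\label{chord}
For $0\leq G\in L^\infty$, \eqref{line} has a unique non-negative Lipschitz solution. The sum $a=X+Y$ is constant, and
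\begin{align}
&e^{-\sup Y}\Big(X_b+\int_0^xG\Big)\leq X(x)\leq X_b+\int_0^xG,\nonumber\\
&e^{-\sup X}\Big(Y_b+\int_x^1G\Big)\leq Y(x)\leq Y_b+\int_x^1G.\label{bounds}
\end{align}
If the boundary values converge and the gain terms converge weakly-$*$ in $L^\infty$, then the solutions converge uniformly.
\end{lemma}
\pf{chord}
Given continuous $X,Y\geq0$, solve $\tilde X'=G-\tilde XY$ and $-\tilde Y'=G-X\tilde Y$ with the same boundary values. The results are non-negative and obey the upper bounds in \eqref{bounds}. Existence follows from the theorems of Ascoli and Schauder, and \eqref{bounds} from variation of constants.

For two solutions, $\xi=X_1-X_2$ satisfies
\begin{align*}
\xi'=(X_2-Y_1)\xi-X_2(a_1-a_2),\qquad\xi(0)=0,\qquad\xi(1)=a_1-a_2.
\end{align*}
The first two relations give $(a_1-a_2)\xi(1)\leq0$. So $a_1=a_2$ and $\xi=0$. The last claim follows from uniqueness and Ascoli's theorem. \cqfd

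Fix continuous indata. Given a bounded $G\geq0$ on $[0,1]^2$, solve \eqref{line} on each row, with gain term $G(\cdot,y)$ and boundary values $f_{b1}(y),f_{b2}(y)$. Call the solution $(F_1,F_2)$, and let $P=F_1F_2$. Then solve \eqref{line} on each column, with gain term $P(x,\cdot)$ and boundary values $f_{b3}(x),f_{b4}(x)$. Call the solution $(F_3,F_4)$, and set $\mathcal TG=F_3F_4$.

\begin{lemma}\label{fixed}
Let $\mathcal K$ be a non-empty convex set of non-negative functions, closed in $L^1$ and bounded in $L^\infty$. If $\mathcal T\mathcal K\subset\mathcal K$, then \eqref{broadwell} has a continuous non-negative solution with $F_3F_4\in\mathcal K$.
\end{lemma}
\pf{fixed}
If $G^n\to G$ in $\mathcal K$, a subsequence converges in $L^1$ on almost every row. Lemma \ref{chord}, used on the rows and then on the columns, shows that $\mathcal T$ is continuous in $L^1$.

For an arbitrary sequence in $\mathcal K$, the functions $P^n$ are uniformly bounded and uniformly Lipschitz in $x$. By a diagonal argument, along a subsequence $P^n(x,\cdot)$ converges weakly-$*$ for every $x$. Then $\mathcal TG^n$ converges pointwise and boundedly. So $\mathcal T$ is compact and has a fixed point, which solves \eqref{broadwell}.

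The map $x\mapsto P(x,\cdot)$ is continuous into $L^\infty$. By Lemma \ref{chord}, $F_3$ and $F_4$ are continuous. The same then holds for $G=F_3F_4$, hence for $F_1$ and $F_2$. \cqfd

Fix $\epsilon\in\,]0,\frac14]$. From now on $K$ is large, depending on $\epsilon$. Set
\begin{align*}
&h=e^{-K/12},\qquad\delta=e^{-K/10},\qquad g=K^3h,\\
&D=[\tfrac1{15},\tfrac13]\subset D'=[\tfrac1{18},\tfrac38],\qquad J=[1-\tfrac1K,1]\subset J'=[1-\tfrac2K,1].
\end{align*}
The ratios $g^2/\delta$ and $\delta/h$ are exponentially small in $K$. Choose smooth indata as follows:
\begin{align*}
&(f_{b1},f_{b2})=(K+\delta,K)\text{ on }[0,h],\qquad(f_{b1},f_{b2})=(0,\epsilon)\text{ on }[h+h^2,1],\\
&0\leq f_{b1},f_{b2}\leq K+1,\qquad\epsilon\one_J\leq f_{b3}\leq\epsilon\one_{J'},\qquad\epsilon\one_D\leq f_{b4}\leq\epsilon\one_{D'}.
\end{align*}
For given $r<\infty$ and large $K$, their $L^r$ norms are at most $2\epsilon$.

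\begin{lemma}\label{layer}
Let $(X,Y)$ solve \eqref{line} with $(X_b,Y_b)=(K+\delta,K)$ and $G\leq g$. Let $\rho\in\{\delta,g\}$.

(i) If $G\leq\rho$ on $[x_0,x_1]$ and $Y(x_0)\geq\rho$, then $Y(x_1)\geq\frac a2\wedge\rho e^{K(x_1-x_0)/3}$.

(ii) If $G\leq\rho$ on $[0,1]$, then $X(1)-\delta=Y(0)<\rho$. In particular $K\leq a\leq K+1$.

(iii) If $G\leq\delta$ on $[0,1]$, then $Y\leq\delta$ on $[0,\frac38]$.
\end{lemma}
\pf{layer}
The constancy of $X+Y$ gives $a=K+X(1)=K+\delta+Y(0)$, and $a\leq3K$ by \eqref{bounds}. Wherever $G\leq\rho$ and $X\wedge Y\geq\rho/2$,
\begin{align*}
Y'=-X'\geq\Big(\frac a2-2\Big)(X\wedge Y)\geq\frac K3\,(X\wedge Y).
\end{align*}
This proves (i).

Let $G\leq\rho$ on $[0,1]$, and suppose $Y(0)\geq\rho$. Then $Y$ grows exponentially until it reaches $a/2$. After that $X$ decays exponentially until it reaches $\rho$, and it cannot exceed $\rho$ again. The length needed is at most $\frac6K\ln\frac{3K}\rho<\frac58$. So $X\leq\rho$ on $[\frac58,1]$, which contradicts $X(1)>Y(0)$. This proves (ii).

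Since $X(1)\geq\delta$, the same argument with $x$ replaced by $1-x$ and $X,Y$ exchanged proves (iii). \cqfd

Let $\mathcal K_1=\{0\leq G\leq\delta\}$. Let $\mathcal K_2$ be the set of all $G$ such that, almost everywhere,
\begin{align*}
&0\leq G\leq g,\qquad G(x,y)\leq\delta\quad\text{for }x\notin D'\cup J',\\
&G\geq K^2\delta\quad\text{on }J\times[0,h],\qquad\int_DG(x,y)\,dx\geq e^{-2}\epsilon h\quad\text{for }y>2h.
\end{align*}
These sets are convex, closed in $L^1$ and disjoint. The second contains $g\one_{D\cup J}(x)$.

\begin{lemma}\label{invariance}
$\mathcal T\mathcal K_1\subset\mathcal K_1$ and $\mathcal T\mathcal K_2\subset\mathcal K_2$.
\end{lemma}
\noindent\underline{Proof of Lemma \ref{invariance}.}
\step{Step I. Upper bounds.}
Let $G\leq\rho\in\{\delta,g\}$, and set $m(x)=\int_0^1P(x,y)\,dy$. By \eqref{bounds}, $P\leq2K^2$ for $y\leq h+h^2$. For larger $y$ one has $F_1\leq\rho$ and $F_2\leq\frac12$, so $P\leq\rho/2$. Hence $m\leq3K^2h+g/2\leq g$.

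On the columns, $F_3\leq f_{b3}+m\leq1$ and $F_4\leq f_{b4}+m\leq1$. Since $f_{b3}f_{b4}=0$,
\begin{align}\label{upper}
\mathcal TG\leq m\leq g,\qquad\mathcal TG\leq g^2\leq\delta\quad\text{for }x\notin D'\cup J'.
\end{align}

\step{Step II. The set $\mathcal K_1$.}
Let $G\in\mathcal K_1$ and $y\leq h$. By Lemma \ref{layer}, $F_2\leq\delta$ on $D'$ and $F_1(1,y)\leq2\delta$. As $\partial_xF_1\geq-aF_1$, also $F_1\leq2e^3\delta$ on $J'$. So for $x\in D'\cup J'$,
\begin{align*}
m(x)\leq CK\delta h+2K^2h^2+\delta/2\leq\delta.
\end{align*}
By \eqref{upper}, $\mathcal TG\in\mathcal K_1$.

\step{Step III. The set $\mathcal K_2$.}
Let $G\in\mathcal K_2$. In view of \eqref{upper}, only the two lower bounds have to be checked. For $y\leq h$,
\begin{align*}
F_1(1,y)\geq\int_JG(x,y)e^{-a(1-x)}dx\geq e^{-2}K\delta\geq2\delta,
\end{align*}
so $\delta\leq F_2(0,y)<g$ by Lemma \ref{layer}(ii). Apply Lemma \ref{layer}(i), first with $\rho=\delta$ and then with $\rho=g$:
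\begin{align*}
F_2(\tfrac1{18},y)\geq\frac a2\wedge\delta e^{K/54}\geq g,\qquad F_2(\tfrac13,y)\geq\frac a2\wedge ge^{5K/54}=\frac a2.
\end{align*}
This uses $\frac1{10}-\frac1{54}<\frac1{12}<\frac5{54}$. On the other hand, $\partial_xF_2\leq aF_2$ gives $F_2(\frac1{15},y)\leq ge^{a/15}\leq1$. Since $P\geq\partial_xF_2$,
\begin{align*}
\int_DP(x,y)\,dx\geq1,\qquad y\leq h.
\end{align*}

Now use the lower bounds in \eqref{bounds} on the columns and on the rows $y>2h$, where all densities are at most one. For $x\in D$ and $y>2h$ they give $F_3\geq e^{-1}\int_0^hP(x,s)\,ds$ and $F_4\geq e^{-1}\epsilon$. Therefore $\int_D\mathcal TG\,dx\geq e^{-2}\epsilon h$ for $y>2h$.

For $x\in J$ and $y>2h$, the last condition on $G$ gives $F_1\geq e^{-3}\epsilon h$, while $F_2\geq e^{-1}\epsilon$. So $P\geq e^{-4}\epsilon^2h$ there. On $J\times[0,h]$ it follows that $F_4\geq\frac12e^{-5}\epsilon^2h$ and $F_3\geq e^{-1}\epsilon$. Hence
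\begin{align*}
\mathcal TG\geq\tfrac12e^{-6}\epsilon^3h\geq K^2\delta\quad\text{on }J\times[0,h],
\end{align*}
and $\mathcal TG\in\mathcal K_2$. \cqfd

\noindent By Lemmas \ref{fixed} and \ref{invariance}, one continuous solution has $F_3F_4\in\mathcal K_1$ and another has $F_3F_4\in\mathcal K_2$. They are distinct, which proves Theorem \ref{nonuniqueness}.

\begin{thebibliography}{99}
\bibitem{AN1} L. Arkeryd, A. Nouri, {\it Stationary solutions to the two-dimensional Broadwell model}, Doc. Math. 25 (2020), 2023-2048; arXiv:1908.04487.

\bibitem{AN2} L. Arkeryd, A. Nouri, {\it On stationary solutions to normal, coplanar discrete Boltzmann equation models}, Commun. Math. Sci. 18 (2020), 2215-2234.

\bibitem{AN3} L. Arkeryd, A. Nouri, {\it Discrete velocity Boltzmann equations in the plane: stationary solutions}, Anal. PDE 16 (2023), 1869-1884.

\bibitem{B} A. V. Bobylev, {\it Exact solutions of discrete kinetic models and stationary problems for the plane Broadwell model}, Math. Meth. Appl. Sci. 19 (1996), 825-845.

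\bibitem{BGP} A. V. Bobylev, E. Gabetta, L. Pareschi, {\it On a boundary value problem for the plane Broadwell model. Exact solutions and numerical simulation}, Math. Models Methods Appl. Sci. 5 (1995), 253-266.

\bibitem{Bo} J.-M. Bony, {\it Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles, Saint-Jean-de-Monts (1987), Exp. XVI.

\bibitem{BJ} D. Bresch, P.-E. Jabin, {\it Global existence of weak solutions for compressible Navier-Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor}, Ann. of Math. 188 (2018), 577-684.

\bibitem{BC} J. K. Brooks, R. V. Chacon, {\it Continuity and compactness of measures}, Adv. Math. 37 (1980), 16-26.

\bibitem{CIS} C. Cercignani, R. Illner, M. Shinbrot, {\it A boundary value problem for the two-dimensional Broadwell model}, Comm. Math. Phys. 114 (1988), 687-698.

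\bibitem{PI} T. P\l atkowski, R. Illner, {\it Discrete velocity models of the Boltzmann equation: a survey on the mathematical aspects of the theory}, SIAM Rev. 30 (1988), 213-255.

\bibitem{S} D. Serre, {\it Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209-1234.

\bibitem{T} L. Tartar, {\it Compensated compactness and applications to partial differential equations}, Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV, Pitman (1979), 136-212.
\end{thebibliography}
\end{document}
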